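\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{assumption}[theorem]{\bf Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
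\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[A short proof for LPP with discontinuous rates]
{A short proof of the law of large numbers for last passage percolation with discontinuous rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong law of Ciech and Georgiou for directed last passage times with exponential weights whose rates are sampled from a discontinuous speed function. The upper and the lower bound both come from one deterministic inequality for superadditive functions, and the discontinuity curves need no smoothness.

The original statement admits horizontal and vertical discontinuities, and we show by example that it can then fail. Our proof covers these under a condition which is also necessary whenever the speed function has one-sided limits along them. No condition is needed if the rates are sampled from cells instead of points.
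\end{abstract}

\maketitle

\section{Introduction}

For each $n\in\N$ let $\{\tau^n_{\bv}\}_{\bv\in\Z^2_+}$ be independent exponential random variables of rate $1$. The arrays are defined on one probability space and may depend on each other in any way; for instance, they may coincide. A \emph{speed function} $c:\R^2_+\to(0,\infty)$ assigns to the site $\bv$ the mean
\begin{equation}\label{eq:means}
r^{(n)}_{\bv}=c(\bv/n)^{-1}.
\end{equation}
The \emph{last passage time} between sites $\ba\le\bb$ is
\[
G^{(n)}_{\ba,\bb}=\max_{\pi}\sum_{\bv\in\pi}r^{(n)}_{\bv}\tau^n_{\bv},
\]
where $\pi$ runs over the lattice paths from $\ba$ to $\bb$ with steps $(1,0)$ and $(0,1)$, both ends included. We omit $\ba$ when it is the origin. For $c\equiv1$ and a single array, Rost's theorem \cite{Rost} states that for each $(x,y)\in\R^2_+$
\begin{equation}\label{eq:rost}
\lim_{n\to\infty}n^{-1}G^{(n)}_{(\fl{nx},\fl{ny})}=\gamma(x,y):=(\sqrt x+\sqrt y)^2\qquad\PP\text{-a.s.}
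\end{equation}

The main theorem of Ciech and Georgiou \cite[Theorem 2.5]{CG} extends \eqref{eq:rost} to speed functions that jump across a locally finite family of curves. The limit $\Gamma_c(x,y)$ is the supremum of $\int\gamma(\bx')/c(\bx)$ over nondecreasing piecewise $C^1$ curves $\bx$ from the origin to $(x,y)$. The difficulty is that a good curve may run along a discontinuity, or meet it in a complicated set.

Our proof never decomposes that set. We show that any superadditive function with two elementary lower bounds dominates the integral along every nondecreasing curve (Proposition \ref{prop:key}). By Lebesgue's differentiation theorem it suffices to compare derivatives along the curve, so the two sides of a discontinuity can be treated separately. To reach one side, we take a convex combination of the curve with two edges of its bounding rectangle. Applied to the lower limit of the passage times, the proposition gives the lower bound. Applied to $\Gamma_c$ and a limit of maximal paths, it gives the upper bound. The only probabilistic inputs are \eqref{eq:rost} and a standard concentration inequality.

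The statement in \cite{CG} needs one correction. A horizontal or vertical discontinuity can lie between two lattice lines, and then the theorem may be false (Section \ref{sec:example}). Theorem \ref{thm:main} keeps all speed functions allowed in \cite{CG} and accounts for this effect.

\subsection{Earlier work on inhomogeneous growth}
Rolla and Teixeira \cite{RT} proved the law of large numbers for continuous $c$; the analogous variational problem for longest chains is due to Deuschel and Zeitouni \cite{DZ}. From \cite{RT} we take the compact space of Lipschitz curves, the cutting of paths along antidiagonals, and the Riemann sums of Lemma \ref{lem:riemann}.

Georgiou, Kumar and Sepp\"al\"ainen \cite{GKS} allowed jumps across lines of slope one. Calder \cite{Calder} treated piecewise Lipschitz means with jumps across disjoint strictly increasing curves, and characterised the limit through a comparison principle for a Hamilton--Jacobi equation. The proof in \cite{CG} passes through continuity of $\Gamma_c$ in its endpoints and in $c$, estimates in corridors and two-phase rectangles, a large deviation bound for continuous $c$, and the case of piecewise constant $c$. None of these steps is needed here.

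Moving a path to the slow side of a discontinuity is an idea already present in \cite{GKS,CG}, and inward perturbations of trajectories are familiar from control with state constraints \cite{Soner}. The closest statement we know to Proposition \ref{prop:key} is the lemma on changing the path space in Butt, Georgiou and Scalas \cite[Section 2.1]{BGS}. It says that, in the absence of horizontal and vertical discontinuities, the supremum defining $\Gamma_c$ may be restricted to curves that spend almost all their time at continuity points of $c$. That paper takes the law of large numbers from \cite{CG} as an input.

\subsection{Organisation of the paper}
Section \ref{sec:model} contains the assumptions and results, and Section \ref{sec:example} the counterexample. The whole proof of the law of large numbers is in Sections \ref{sec:super} and \ref{sec:proof}. Section \ref{sec:flat} proves the complementary statements about horizontal and vertical discontinuities.

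\subsection{Notation}
Points of $\R^2_+=[0,\infty)^2$ are written in bold, and $|\bz|=z_1+z_2$. Order, floors and ceilings are taken in each coordinate. For $\bp\le\bq$, the set $R(\bp,\bq)=\{\bz:\bp\le\bz\le\bq\}$ is a closed, possibly degenerate rectangle, and $\int_{[\bp,\bq]}$ is the integral with respect to length on the segment from $\bp$ to $\bq$. A segment is \emph{flat} if it is horizontal or vertical, and its \emph{level} is its constant coordinate.

\section{Model and results}\label{sec:model}

The following are the standing assumptions of \cite{CG}, except that we drop the requirement that increasing curves be $C^1$ with finitely many critical points.

\begin{assumption}[Discontinuity curves]\label{ass:curves}
The function $c$ is continuous outside the union $D$ of a family $\{h_i\}$ of closed subsets of $\R^2_+$. Each $h_i$ is a flat segment or the graph of a continuous strictly monotone function on an interval. A compact set meets finitely many $h_i$, and contains finitely many of their endpoints and points of intersection.
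\end{assumption}

Thus $D$ is closed. Its points other than endpoints and intersections are called \emph{interior points}. Near an interior point, $D$ is a single curve with two sides. For a segment on a coordinate axis, only the side inside the quadrant counts.

\begin{assumption}[Values of the speed function]\label{ass:values}
The function $c$ is lower semicontinuous, and bounded away from $0$ and $\infty$ on compact sets. At every interior point $\bz$ there is a side, called a \emph{slow side}, such that $c(\bz')\to c(\bz)$ as $\bz'\to\bz$ from that side. The side may depend on $\bz$.
\end{assumption}

Write $w=1/c$, an upper semicontinuous function. Let $\mathcal H(\bp,\bq)$ be the set of continuous, piecewise $C^1$, coordinatewise nondecreasing curves from $\bp$ to $\bq$. For a Borel function $f\ge0$ put
\begin{equation}\label{eq:I}
I_f(\bx)=\int f(\bx(t))\,\gamma(\bx'(t))\,dt .
\end{equation}
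Let $B$ be the union of those $h_i$ that are flat segments at a non-integer level, and let $w^\circ$ equal $w$ outside $B$ and $0$ on $B$. Define
\[
\Gamma_c(\bp,\bq)=\sup_{\bx\in\mathcal H(\bp,\bq)}I_w(\bx),
\qquad
\Gamma^\circ_c(\bp,\bq)=\sup_{\bx\in\mathcal H(\bp,\bq)}I_{w^\circ}(\bx),
\]
again omitting $\bp$ when it is the origin. The first is the shape function of \cite{CG}. The second differs only in giving no reward for running along $B$.

\begin{theorem}\label{thm:main}
Let $c$ satisfy Assumptions \ref{ass:curves} and \ref{ass:values}. Almost surely, for all $\bu\in\R^2_+$,
\begin{equation}\label{eq:bounds}
\Gamma^\circ_c(\bu)\le\varliminf_{n\to\infty}n^{-1}G^{(n)}_{\fl{n\bu}}
\le\varlimsup_{n\to\infty}n^{-1}G^{(n)}_{\ce{n\bu}}\le\Gamma_c(\bu).
\end{equation}
Consequently
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}n^{-1}G^{(n)}_{\fl{n\bu}}=\Gamma_c(\bu)\qquad\PP\text{-a.s.}
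\end{equation}
for every $\bu$ if $B$ is empty, and in general for every $\bu$ with $\Gamma_c^\circ(\bu)=\Gamma_c(\bu)$. The same holds with $\ce{n\bu}$ in place of $\fl{n\bu}$.
\end{theorem}

\subsection{Flat discontinuities}
In \cite{CG} the limit \eqref{eq:lln} is asserted without any condition on $B$. (The journal version, as quoted in \cite{BGS}, uses the endpoint $\ce{n\bu}$.) The example in Section \ref{sec:example} contradicts this for both choices of endpoint. The next result shows how much of the assertion survives.

\begin{proposition}\label{prop:flat}
Let $c$ satisfy Assumptions \ref{ass:curves} and \ref{ass:values}.
\begin{enumerate}
\item If \eqref{eq:means} is replaced by $r^{(n)}_{\bv}=\max\{w(\bz):n\bz\in\bv+[0,1]^2\}$, then \eqref{eq:lln} holds for every $\bu$.
\item Suppose that each line carrying segments of $B$ has one side that is slow at all their interior points. Then \eqref{eq:lln} holds for every $\bu$ outside these lines, and with $\ce{n\bu}$ in place of $\fl{n\bu}$ it holds for every $\bu$.
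\item Suppose that $c$ has a limit from each side at every interior point in $B$. Then the first inequality in \eqref{eq:bounds} is almost surely an equality. Hence \eqref{eq:lln} holds if and only if $\Gamma^\circ_c(\bu)=\Gamma_c(\bu)$.
\end{enumerate}
\end{proposition}

\begin{remark}
For the speed functions in (3), which include all piecewise constant ones, Theorem \ref{thm:main} proves \eqref{eq:lln} in every case in which it is true. If $c$ lacks a one-sided limit somewhere on $B$ and $\Gamma_c^\circ(\bu)<\Gamma_c(\bu)$, we do not determine the lower limit.
\end{remark}

\section{The two-triangle model}\label{sec:example}

Let $K_1$ be the closed triangle with base $[1,2]\times\{\frac12\}$ and apex $(\frac32,\frac12+\frac1{100})$. Let $K_2$ be the closed triangle with base $[3,4]\times\{\frac12\}$ and apex $(\frac72,\frac12-\frac1{100})$. Set $c=\frac1{100}$ on $K_1\cup K_2$ and $c=1$ elsewhere (Figure \ref{fig}, left). The discontinuity curves are six line segments, whose slow sides face into the triangles. All assumptions of \cite{CG} hold.

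Take $\bu\in(4,5)\times(\frac12,1)$. A curve that follows both bases shows that $\Gamma_c(\bu)\ge200$. Now let $n$ be odd. A lattice path that visits $nK_1$ is strictly above height $n/2$ from then on, so it misses $nK_2$. Each path therefore visits at most one triangle, and each triangle fits in a $1\times\frac1{100}$ rectangle. The homogeneous law of large numbers (Lemma \ref{lem:box} with $c\equiv1$), applied to $R(\bo,\bu)$ and to these two rectangles, gives almost surely
\[
\varlimsup_{n\text{ odd}}n^{-1}G^{(n)}_{\fl{n\bu}}\le
\varlimsup_{n\text{ odd}}n^{-1}G^{(n)}_{\ce{n\bu}}
\le\gamma(5,1)+100\,\gamma\bigl(1,\tfrac1{100}\bigr)<11+121<\Gamma_c(\bu).
\]
So \eqref{eq:lln} fails on an open set of endpoints.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0) rectangle (5,2.4);
\draw[dashed] (0,1.2) node[left]{\small$\frac12$}--(5,1.2);
\draw[fill=gray!35] (1,1.2)--(2,1.2)--(1.5,1.5)--cycle;
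\draw[fill=gray!35] (3,1.2)--(4,1.2)--(3.5,0.9)--cycle;
\node at (1.5,1.8){\small$K_1$};
\node at (3.5,0.6){\small$K_2$};
\begin{scope}[xshift=7.5cm]
\fill[gray!20] (0,0)--(0,2.4)--(2.4,2.4)--cycle;
\draw[dotted] (0,0)--(2.4,0)--(2.4,2.4);
\draw[dashed] (0,0)--(0,2.4)--(2.4,2.4);
\draw (0,0) node[left]{\small$\bx(s)$}--(2.4,2.4) node[right]{\small$\bx(t)$};
\draw[very thick] (0,0)--(0.9,1.5)--(2.4,2.4);
\node at (-0.3,2.3){\small$\by^+$};
\node at (2.75,0.1){\small$\by^-$};
\node at (1.4,1.05){\small$\bx$};
\node at (0.7,1.8){\small$\bx^+_\eta$};
\end{scope}
\end{tikzpicture}
\caption{Slow regions are shaded. (Left) The two triangles, not to scale. (Right) The convex combination in Proposition \ref{prop:key}, for a curve $\bx$ that follows a discontinuity.}
\label{fig}
\end{figure}

\section{Superadditive functions along directed curves}\label{sec:super}

This section is deterministic. A \emph{directed curve} from $\bp$ to $\bq$ is a coordinatewise nondecreasing map $\bx:[|\bp|,|\bq|]\to\R^2_+$ with these endpoints and with $|\bx(t)|=t$. It is Lipschitz and $\gamma(\bx')\le2$ almost everywhere, so \eqref{eq:I} makes sense. Every $\bx\in\mathcal H(\bp,\bq)$ becomes a directed curve when parametrised by its coordinate sum. This leaves $I_f(\bx)$ unchanged, because $\gamma$ is homogeneous of degree one.

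Given a directed curve and $m\in\N$, divide its interval into equal parts by $t_0<\dots<t_m$, and put
\begin{equation}\label{eq:partition}
R_j=R(\bx(t_{j-1}),\bx(t_j)),\qquad\Delta_j=\bx(t_j)-\bx(t_{j-1}).
\end{equation}

\begin{lemma}[Riemann sums]\label{lem:riemann}
Let $f\ge0$ be locally bounded. If $f$ is upper semicontinuous, then $\sum_{j}\gamma(\Delta_j)\max_{R_j}f\to I_f(\bx)$ as $m\to\infty$. If $f$ is lower semicontinuous, the same holds with minima.
\end{lemma}

\begin{proof}
The sum is the integral of the step function that equals $\gamma\bigl(\Delta_j/(t_j-t_{j-1})\bigr)\max_{R_j}f$ on $(t_{j-1},t_j]$. At a time $t$ where $\bx$ is differentiable, the first factor tends to $\gamma(\bx'(t))$. The second tends to $f(\bx(t))$, since $R_j$ contains $\bx(t)$ and shrinks to it. Bounded convergence finishes the proof, and minima are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:key}
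Fix $\bu\in\R^2_+$ and a Borel function $f$ on $R(\bo,\bu)$ with $0\le f\le w$. Suppose that the numbers $S(\bp,\bq)\in[0,\infty)$, defined for $\bo\le\bp\le\bq\le\bu$, satisfy
\begin{enumerate}
\item[(S1)] $S(\bp,\bq)\ge S(\bp,\bz)+S(\bz,\bq)$ if $\bp\le\bz\le\bq$;
\item[(S2)] $S(\bp,\bq)\ge\gamma(\bq-\bp)\min_{R(\bp,\bq)}w$ if $R(\bp,\bq)$ does not meet $D$;
\item[(S3)] $S(\bp,\bq)\ge\int_{[\bp,\bq]}f$ if $[\bp,\bq]$ is flat.
\end{enumerate}
Then $S(\bo,\bu)\ge I_f(\bx)$ for every directed curve $\bx$ from $\bo$ to $\bu$.
\end{proposition}

\begin{proof}
Let $w_0$ equal $w$ outside $D$ and $0$ on $D$. It is lower semicontinuous, and (S2) says that $S(\bp,\bq)\ge\gamma(\bq-\bp)\min_{R(\bp,\bq)}w_0$ for all $\bp\le\bq$. By (S1) and Lemma \ref{lem:riemann},
\begin{equation}\label{eq:offD}
S(\bp,\bq)\ge I_{w_0}(\by)\quad\text{for every directed curve $\by$ from $\bp$ to $\bq$.}
\end{equation}
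Put $V(t)=S(\bo,\bx(t))$. For $s<t$ we have $V(t)-V(s)\ge S(\bx(s),\bx(t))\ge0$. So $V$ is nondecreasing, and $S(\bo,\bu)\ge\int_0^{|\bu|}V'$. It is therefore enough to show that
\begin{equation}\label{eq:derivative}
V'\ge f(\bx)\,\gamma(\bx')\quad\text{almost everywhere.}
\end{equation}
Let $F$ be the union of the countably many maximal nondegenerate intervals on which a coordinate of $\bx$ is constant. Inside such an interval $\gamma(\bx')=1$, and (S3) gives $V(t)-V(s)\ge\int_s^tf(\bx)$. Lebesgue's differentiation theorem yields \eqref{eq:derivative} on $F$.

For the other times, fix any $s<t$ and let $\bd=(-1,1)$. Let $\by^+$ be the directed curve from $\bx(s)$ to $\bx(t)$ that goes up and then right, and $\by^-$ the one that goes right and then up. The three curves have the same coordinate sum, so $\by^\pm=\bx\pm a^\pm\bd$ for functions $a^\pm\ge0$ on $[s,t]$. On $(s,t)\setminus F$ the curve $\bx$ lies in the interior of $R(\bx(s),\bx(t))$, so $a^\pm>0$ there. For $0<\eta<1$,
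\[
\bx^\pm_\eta=(1-\eta)\bx+\eta\by^\pm=\bx\pm\eta a^\pm\bd
\]
is a directed curve from $\bx(s)$ to $\bx(t)$ whose derivative is at least $(1-\eta)\bx'$ (Figure \ref{fig}, right). As $\gamma$ is monotone, \eqref{eq:offD} gives
\[
V(t)-V(s)\ge(1-\eta)\int_s^tw_0(\bx\pm\eta a^\pm\bd)\,\gamma(\bx').
\]
Let $\eta\downarrow0$. By Fatou's lemma,
\[
V(t)-V(s)\ge\int_{(s,t)\setminus F}w^\pm(\bx)\,\gamma(\bx'),
\qquad\text{where }w^\pm(\bz)=\varliminf_{\eta\downarrow0}w_0(\bz\pm\eta\bd).
\]
(The functions $w^\pm$ are Borel on $(0,\infty)^2$, because the minimum of $w_0(\bz\pm\eta\bd)$ over a compact interval of $\eta$ is lower semicontinuous in $\bz$.) The integrand no longer depends on $s$ and $t$. Differentiating, once for each sign, we obtain
\[
V'\ge\max\{w^+(\bx),w^-(\bx)\}\,\gamma(\bx')\quad\text{almost everywhere outside }F.
\]

It remains to compare this maximum with $f$. If $\bz\notin D$, then $w^\pm(\bz)=w(\bz)$. If $\bz$ is an interior point of an increasing or flat $h_i$, then for small $\eta$ the points $\bz\pm\eta\bd$ lie outside $D$, on opposite sides of $h_i$. One side is slow, so one of $w^\pm(\bz)$ equals $w(\bz)$. In both cases the maximum is at least $f(\bz)$. All remaining points are endpoints, intersections, or points of strictly decreasing curves. A directed curve meets a strictly decreasing curve at most once, so these points account for finitely many times. This proves \eqref{eq:derivative}.
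\end{proof}

The function $S=\Gamma_c$ satisfies (S1) by concatenation of curves. Straight segments show that it satisfies (S2), and (S3) with $f=w$. Hence
\begin{equation}\label{eq:lipschitz}
I_w(\bx)\le\Gamma_c(\bu)\quad\text{for every directed curve $\bx$ from $\bo$ to $\bu$.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the concentration inequality for product exponential measures \cite{BL}. There is an absolute constant $C$ such that, if $\Phi:\R^N\to\R$ is $L$-Lipschitz for the Euclidean norm and $\tau$ is a vector of $N$ independent exponential variables of rate $1$, then
\begin{equation}\label{eq:conc}
\PP\{|\Phi(\tau)-\E\Phi(\tau)|>t\}\le Ce^{-t/(CL)},\qquad t>0.
\end{equation}
(This follows from the version for the symmetric exponential law by taking absolute values of the coordinates.)

\begin{lemma}[Passage times in rectangles]\label{lem:box}
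The following holds on an event of probability one. Let $\ba_n\le\bb_n$ be any sites such that $\ba_n/n\to\bp$ and $\bb_n/n\to\bq$ along a subsequence. Along that subsequence,
\begin{equation}\label{eq:box}
\gamma(\bq-\bp)\min_{\ba_n\le\bv\le\bb_n}r^{(n)}_{\bv}-o(1)
\le n^{-1}G^{(n)}_{\ba_n,\bb_n}
\le\gamma(\bq-\bp)\max_{\ba_n\le\bv\le\bb_n}r^{(n)}_{\bv}+o(1).
\end{equation}
If $\ba_n$ and $\bb_n$ share a row or column, then also $G^{(n)}_{\ba_n,\bb_n}=\sum_{\ba_n\le\bv\le\bb_n}r^{(n)}_{\bv}+o(n)$.
\end{lemma}

\begin{proof}
Fix $K\in\N$. There are $O(n^4)$ pairs $\ba\le\bb$ with $|\bb|\le Kn$. For each, $G^{(n)}_{\ba,\bb}$ is a maximum of linear forms in $\tau^n$ with at most $Kn+1$ nonzero coefficients, all uniformly bounded. Its Lipschitz constant is thus $O(\sqrt n)$. By \eqref{eq:conc} and the Borel--Cantelli lemma, almost surely, for all large $n$, all these passage times are within $n^{3/4}$ of their means. Intersect these events over $K$. It now suffices to prove the claims for the means, and the last claim is immediate.

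Let $g(\bv)$ be the mean passage time from $\bo$ to $\bv$ when $c\equiv1$. By \eqref{eq:rost} and the concentration just proved, $n^{-1}g(\fl{n\bz})\to\gamma(\bz)$. These functions of $\bz$ are monotone and $\gamma$ is continuous, so the convergence is locally uniform. Finally, $\E G^{(n)}_{\ba,\bb}/g(\bb-\ba)$ lies between the smallest and the largest $r^{(n)}_{\bv}$ with $\ba\le\bv\le\bb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a realisation in the event of Lemma \ref{lem:box}. Taking $\ba_n=\bb_n$ in \eqref{eq:box} shows that a single weight is $o(n)$. In particular we may assume $\bu\ne\bo$.

\smallskip
\textbf{Lower bound.} We apply Proposition \ref{prop:key} with
\[
S(\bp,\bq)=\varliminf_{n\to\infty}n^{-1}G^{(n)}_{\fl{n\bp},\fl{n\bq}},\qquad f=w^\circ.
\]
Concatenation of paths gives (S1), since only one weight is counted twice. Finiteness and (S2) follow from \eqref{eq:box} and the continuity of $w$ outside $D$. For a flat segment, the last part of Lemma \ref{lem:box} and Fatou's lemma give
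\begin{equation}\label{eq:row}
S(\bp,\bq)\ge\int_{[\bp,\bq]}\varliminf_{n\to\infty}r^{(n)}_{\fl{n\bz}}.
\end{equation}
For (S3) we check that the integrand is at least $w(\bz)$ at all but finitely many $\bz\in[\bp,\bq]\setminus B$. This is clear if $\bz\notin D$. Otherwise, with finitely many exceptions, $\bz$ is an interior point of a segment $h_i$ collinear with $[\bp,\bq]$. Its level is an integer, so $\fl{n\bz}/n\in h_i$ for large $n$. Given $\varepsilon>0$, we have $w\ge w(\bz)-\varepsilon$ on the slow side near $\bz$, and upper semicontinuity extends this inequality to the nearby points of $h_i$. This proves (S3). The proposition now gives $S(\bo,\bu)\ge\Gamma_c^\circ(\bu)$.

\smallskip
\textbf{Upper bound.} Let $\bu_n$ be sites with $\bu_n/n\to\bu$, and pass to a subsequence along which $n^{-1}G^{(n)}_{\bu_n}$ tends to its upper limit. Choose a maximal path from $\bo$ to $\bu_n$. For $0\le t\le|\bu|$, let $\pi_n(t)$ be its position after $\fl{t|\bu_n|/|\bu|}$ steps. By the Arzel\`a--Ascoli theorem, applied to the linear interpolations, $\pi_n/n$ converges uniformly along a further subsequence to a directed curve $\bx$ from $\bo$ to $\bu$.

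Fix $m$, use the notation \eqref{eq:partition}, and cut the maximal path at the sites $\pi_n(t_j)$. Along the subsequence, \eqref{eq:box} gives
\begin{equation}\label{eq:upper}
\varlimsup_n n^{-1}G^{(n)}_{\bu_n}\le\sum_{j=1}^m\gamma(\Delta_j)M_j,
\qquad M_j=\varlimsup_n\ \max_{\pi_n(t_{j-1})\le\bv\le\pi_n(t_j)}r^{(n)}_{\bv}.
\end{equation}
Upper semicontinuity implies $M_j\le\max_{R_j}w$. Let $m\to\infty$. By Lemma \ref{lem:riemann} and \eqref{eq:lipschitz}, the upper limit is at most $I_w(\bx)\le\Gamma_c(\bu)$.
\end{proof}

\section{Proof of Proposition \ref{prop:flat}}\label{sec:flat}

We continue to work on the event of Lemma \ref{lem:box}.

\begin{proof}[Proof of (1)]
Lemma \ref{lem:box}, the upper bound, (S1) and (S2) are proved for the new means exactly as before. Now $r^{(n)}_{\fl{n\bz}}\ge w(\bz)$ for every $\bz$, so \eqref{eq:row} gives (S3) with $f=w$. Proposition \ref{prop:key} yields the lower bound $\Gamma_c(\bu)$.
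\end{proof}

\begin{proof}[Proof of (2)]
Define a site $[\bz]_n$ by rounding the coordinates of $n\bz$ as follows. If $\bz$ lies on one of the given lines and its slow side is the upper or the right one, round the coordinate normal to that line up. Round all other coordinates down. For fixed $\bp\le\bq$ we have $[\bp]_n\le[\bq]_n$ for large $n$. The proof of the lower bound can therefore be repeated with $[\bz]_n$ in place of $\fl{n\bz}$. At an interior point $\bz\in B$, the point $[\bz]_n/n$ eventually lies on the segment or on its slow side, so (S3) now holds with $f=w$. Thus $\varliminf n^{-1}G^{(n)}_{[\bu]_n}\ge\Gamma_c(\bu)$. Finally $[\bu]_n\le\ce{n\bu}$, and $[\bu]_n=\fl{n\bu}$ if $\bu$ is outside the lines.
\end{proof}

\begin{proof}[Proof of (3)]
Assume $\bu\ne\bo$. Let $\mathcal L$ be the finite set of lines carrying a segment of $B$ that meets $R(\bo,\bu)$. If $b\notin\Z$, then $nb\in\Z$ for at most one prime $n$. So for large primes, $n^{-1}\Z^2$ misses all these lines.

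Take $\bu_n=\fl{n\bu}$ and define $\pi_n$ as in the upper bound. Choose a sequence of primes along which $\pi_n/n$ converges uniformly to a directed curve $\bx$. For $\ell\in\mathcal L$, consider the first time at which $\pi_n/n$ is above or to the right of $\ell$, set equal to $|\bu|$ if there is none. We may assume that it converges to some $\sigma_\ell$. Note that $\sigma_\ell=|\bu|$ if $\bu\in\ell$.

For $\bz\in R(\bo,\bu)$ and small $\eta$, define $\bz_\eta$ as follows. For each $\ell\in\mathcal L$ through $\bz$, change the coordinate normal to $\ell$ by $-\eta$ if $|\bz|\le\sigma_\ell$, and by $+\eta$ otherwise. Then $\bo_\eta=\bo$ and $\bu_\eta\le\bu$, and $\bp\le\bq$ implies $\bp_\eta\le\bq_\eta$ for small $\eta$. Letting $\eta\to0$ through the reciprocals of the positive integers, put
\[
f(\bz)=\varliminf_{\eta}w^\circ(\bz_\eta)\le w(\bz),
\qquad S(\bp,\bq)=\varliminf_{\eta}\Gamma_c^\circ(\bp_\eta,\bq_\eta).
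\]
Properties (S1) and (S2) hold as they do for $\Gamma_c$. After finitely many points are removed from a flat segment, $\bz\mapsto\bz_\eta$ is a translation on each remaining piece. Fatou's lemma gives (S3) on compact subsegments of these pieces, and (S1) extends it to the whole segment. By Proposition \ref{prop:key},
\begin{equation}\label{eq:sharp}
I_f(\bx)\le S(\bo,\bu)\le\Gamma_c^\circ(\bu).
\end{equation}

Now return to \eqref{eq:upper}. Fix $t>0$, put $\bz=\bx(t)$, and let $j=j(m)$ satisfy $t\in(t_{j-1},t_j]$. We claim that $\varlimsup_mM_j\le f(\bz)$ for all but finitely many $t$. If $\bz$ is outside $D$ or outside the lines of $\mathcal L$, then $f(\bz)=w(\bz)$ and upper semicontinuity suffices. Otherwise, with finitely many exceptions, $\bz$ is an interior point in $B$, it lies on exactly one $\ell\in\mathcal L$, and $t\ne\sigma_\ell$. For large $m$ we then have $\sigma_\ell\notin[t_{j-1},t_j]$. So for large $n$ in our sequence, all points $\bv/n$ in the definition of $M_j$ lie strictly on the same side of $\ell$ as $\bz_\eta$. The limit of $w$ at $\bz$ from that side exists by assumption and equals $f(\bz)$, which proves the claim.

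Write the sum in \eqref{eq:upper} as an integral, as in Lemma \ref{lem:riemann}, and let $m\to\infty$. By the claim and the reverse Fatou lemma, the upper limit of $n^{-1}G^{(n)}_{\fl{n\bu}}$ along our primes is at most $I_f(\bx)$. Together with \eqref{eq:sharp} and \eqref{eq:bounds}, this completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Rost}
H.~Rost, ``Non-equilibrium behaviour of a many particle process: density profile and local equilibria,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~58, pp.~41--53, 1981.

\bibitem{CG}
F.~Ciech and N.~Georgiou, ``Last passage percolation in an exponential environment with discontinuous rates,'' arXiv:1808.00917, 2018. Journal version: \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, vol.~57, 2021. Our references are to the 2018 text.

\bibitem{RT}
L.~T. Rolla and A.~Q. Teixeira, ``Last passage percolation in macroscopically inhomogeneous media,'' \emph{Electron. Commun. Probab.}, vol.~13, pp.~131--139, 2008.

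\bibitem{DZ}
J.-D. Deuschel and O.~Zeitouni, ``Limiting curves for i.i.d.\ records,'' \emph{Ann. Probab.}, vol.~23, pp.~852--878, 1995.

\bibitem{GKS}
N.~Georgiou, R.~Kumar, and T.~Sepp\"al\"ainen, ``TASEP with discontinuous jump rates,'' \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, vol.~7, pp.~293--318, 2010.

\bibitem{Calder}
J.~Calder, ``Directed last passage percolation with discontinuous weights,'' \emph{J. Stat. Phys.}, vol.~158, pp.~903--949, 2015.

\bibitem{Soner}
H.~M. Soner, ``Optimal control with state-space constraint I,'' \emph{SIAM J. Control Optim.}, vol.~24, pp.~552--561, 1986.

\bibitem{BGS}
J.~Butt, N.~Georgiou, and E.~Scalas, ``Hydrodynamic limits for TASEP with space-time discontinuities,'' arXiv:2605.13512, 2026.

\bibitem{BL}
S.~Bobkov and M.~Ledoux, ``Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution,'' \emph{Probab. Theory Related Fields}, vol.~107, pp.~383--400, 1997.

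\end{thebibliography}

\end{document}
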